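\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Tits}{{}^2\!F_4(2)'}
\newcommand{\res}[1]{{\downarrow_{#1}}}

\title{Trivial-source endotrivial modules for sporadic groups,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craven determined the group of trivial-source endotrivial modules for every quasisimple sporadic group, by combining a theorem of Grodal with machine calculations in the groups themselves. We give a short proof that needs neither. It uses the Green correspondence and the published tables for the sporadic groups, and each step can be checked by hand.
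\end{abstract}

\section{Introduction}

Endotrivial modules go back to Dade \cite{dade}, who singled them out as a class of modules that one might hope to classify. Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p$. A $kG$-module $V$ is endotrivial if $V\otimes V^*$ is trivial apart from a projective summand, and these modules form a group $T(G)$ under tensor product. For $p$-groups the classification was finished by Carlson and Th\'evenaz \cite{ct04}. In general one must also find the kernel $T(G,S)$ of restriction to a Sylow $p$-subgroup $S$. Its elements are the indecomposable modules $V$ with $V\res S\cong k\oplus(\text{free})$.

Lassueur and Mazza \cite{lm} found this kernel for many sporadic groups, largely by computing Green correspondents and their characters in GAP and Magma. Balmer \cite{balmer} described $T(G,S)$ in terms of weak homomorphisms. Grodal \cite{grodal} then showed that it is isomorphic to the abelianization of a quotient $N_G(S)/K_G$, where $K_G$ is defined using sequences of $p$-local subgroups, and he settled the Monster. Finally, Craven \cite{craven} computed $K_G$ for all sporadic groups and their covers, in most cases with Magma. His main theorem is as follows.

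\begin{thm}[Craven]\label{thm:main}
Let $G$ be a quasisimple group such that $\bar G=G/Z(G)$ is sporadic or the Tits group $\Tits$, and suppose that $S$ is not cyclic.
\begin{enumerate}
\item[(i)] If $G$ is simple then $T(G,S)=1$, except as shown in the upper part of Table \ref{tab:result}.
\item[(ii)] If $p\nmid|Z(G)|$ then $T(G,S)\cong T(\bar G,\bar S)$, except as shown in the lower part of Table \ref{tab:result}.
\item[(iii)] If $p\mid|Z(G)|$ then $T(G,S)=1$.
\end{enumerate}
In particular, the only case with $T(G,S)\neq1$ and $p$-rank at least $3$ is $G=J_3$, $p=3$, where the rank is $3$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{clc}
\hline
$p$&$G$&$T(G,S)$\\ \hline
$3$&$M_{23}$, $J_2$, $J_3$, $Ru$&$2$\\
$3$&$M_{11}$, $M_{22}$, $HS$&$2\times2$\\
$5$&$J_2$, $Suz$, $Co_2$, $Fi_{22}$, $Fi_{23}$&$2$\\
$5$&$He$&$3$\\
$5$&$HS$, $Co_3$&$4$\\
$5$&$\Tits$&$6$\\
$5$&$McL$&$8$\\
$7$&$Th$, $B$&$2$\\
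$11$&$J_4$&$10$\\ \hline
$3$&$2.M_{22}$, $4.M_{22}$&$4\times2$\\
$3$&$2.Ru$&$4$\\
$5$&$3.McL$&$24$\\
$5$&$i.Fi_{22}$ \ $(i=2,3,6)$&$i\times2$\\ \hline
\end{tabular}
\caption{The exceptions in Theorem \ref{thm:main}. A number $n$ stands for a cyclic group of order $n$.}
\label{tab:result}
\end{table}

(The arXiv version of \cite{craven} leaves (iii) implicit, and gives the value for $2.Ru$ in its Section 5 but not in its table. That table lists the groups $N_G(S)/K_G$. The main theorem concerns their abelianizations, and these are what we determine.)

Our proof makes no use of $K_G$, of the theorems of Balmer and Grodal, or of any earlier calculation of $T(G,S)$. A module $V\in T(G,S)$ gives a linear character of each $p$-local subgroup, and on centralizers these characters fit together to form a class function $\theta$. Upper bounds for $T(G,S)$ then come from conjugacy of elements, or from the shapes of one or two local subgroups. The matching lower bounds all come from one short argument with vertices, except for $Ru$ and $2.Ru$, where we use the $28$-dimensional module. A case analysis remains, but most cases take one line of a table, and we never calculate with generators of a sporadic group.

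Several ingredients are due to others. The local characters and their compatibility appear in \cite[Theorems A and D]{grodal}, and the injectivity in Lemma \ref{lem:local} goes back to \cite{cmn}. Elements of $N_G(S)$ with fixed points on $S$ are exploited in \cite[Theorem E]{grodal} and throughout \cite{craven}. Lemma \ref{lem:torus} makes systematic a use of tori in $\SL_2(p)$ that occurs in \cite{craven} for $Th$ and $M$, and we follow that paper in the choice of subgroups for $Ly$ and, when $p=5,7$, for $B$. Lemma \ref{lem:central} is a version of an argument in \cite[Lemma 4.3]{lm} that also applies to $p$-regular classes. Proposition \ref{prop:exist} is close to \cite[Theorems 5.1 and 7.1]{ct15} and \cite[Lemma 2.5]{craven} (see also \cite{mazza}), which rest on the work of Balmer or Grodal; we prove it directly. The endotrivial module for $2.Ru$ was found in \cite{lms}.

Section \ref{sec:prelim} gives the upper bounds, Section \ref{sec:exist} the lower bound, and Section \ref{sec:det} applies them.

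\section{Preliminary results}\label{sec:prelim}

We assume that $p$ divides $|G|$, and write $N=N_G(S)$ and $E=N/S$. When convenient we identify $E$ with a complement to $S$ in $N$. For a finite group $H$ put $X(H)=\Hom(H,k^\times)$. Every element of $X(H)$ is trivial on $O^{p'}(H)$, the subgroup generated by the $p$-elements. An element is \emph{real} if it is conjugate to its inverse.

Groups and classes are named as in the Atlas \cite{atlas}. The groups written $2A_n$, $4A_n$, $2S_n$ and $4S_n$ all contain the non-split double cover of $A_n$. Facts about individual groups are stated where they are used, and have the following sources: \cite{atlas} for classes, ordinary characters and maximal subgroups (with the updates in \cite{wilsonmax}); \cite[Tables 5.3]{gls} for normalizers of subgroups of prime order; \cite{wilson} for Sylow normalizers; and \cite{abc} for one Brauer character.

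Let $V\in T(G,S)$ and let $Q$ be a non-trivial $p$-subgroup of $G$. As $V\res Q\cong k\oplus(\text{free})$, the space
\[ \hat H^0(Q,V)=V^Q\Big/\Big(\sum_{u\in Q}u\Big)V \]
has dimension $1$. Write $\lambda_Q\in X(N_G(Q))$ for the character that it affords.

\begin{lem}\label{lem:local}
Let $Q$ be a non-trivial $p$-subgroup and let $g\in N_G(Q)$.
\begin{enumerate}
\item[(i)] We have $\lambda_{Q^h}(g^h)=\lambda_Q(g)$ for all $h\in G$.
\item[(ii)] If $g$ normalizes a $p$-subgroup $R\geq Q$, then $\lambda_R(g)=\lambda_Q(g)$.
\item[(iii)] If $N\leq H\leq N_G(Q)$, then $V\mapsto\lambda_Q\res H$ is an injective homomorphism $T(G,S)\to X(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. The inclusion $V^R\subseteq V^Q$ induces an isomorphism $\hat H^0(R,V)\to\hat H^0(Q,V)$, as one sees by writing $V\res R=k\oplus(\text{free})$. It commutes with $g$, which gives (ii).

The module $V$ has vertex $S$ and trivial source, so $S$ acts trivially on its Green correspondent in $N$. The correspondent therefore has dimension $1$, and $V\res N\cong\lambda_S\oplus(\text{projective})$. Hence $V\mapsto\lambda_S$ is an injective homomorphism. Now (iii) follows, because $\lambda_Q\res N=\lambda_S$ by (ii), and restriction $X(H)\to X(N)$ is injective by the Frattini argument.
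\end{proof}

\begin{lem}\label{lem:theta}
There is a class function $\theta$, defined on the elements of $G$ whose centralizers have order divisible by $p$, such that
\[ \lambda_Q(g)=\theta(g)\quad\text{whenever $g\in N_G(Q)$ and $C_Q(g)\neq1$.}\]
It restricts to a homomorphism $C_G(x)\to k^\times$ for each $x$ of order $p$. If $g$ is real of odd order and $\theta(g)$ is defined, then $\theta(g)=1$.
\end{lem}

\begin{proof}
Put $\theta(g)=\lambda_P(g)$, where $P$ is a Sylow $p$-subgroup of $C_G(g)$. By Lemma \ref{lem:local}(i) this does not depend on $P$ and is a class function. Choosing $P\geq C_Q(g)$, we get $\lambda_Q(g)=\lambda_{C_Q(g)}(g)=\lambda_P(g)$ from Lemma \ref{lem:local}(ii). In particular $\theta$ agrees with $\lambda_{\langle x\rangle}$ on $C_G(x)$. If $g$ is real then $\theta(g)=\theta(g^{-1})=\theta(g)^{-1}$, which gives the last statement.
\end{proof}

\begin{example}\label{ex:ly}
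Let $p=3$ and let $G$ be $Ly$ or $Co_3$. Here $|E|=32$, so $N$ lies in a subgroup $3^5{:}(\langle t\rangle\times M_{11})$, where $t$ is an involution. We may assume that $S$ contains a Sylow $3$-subgroup of the $M_{11}$. By Lemmas \ref{lem:local} and \ref{lem:theta}, $V$ is determined by $\lambda_S(t)=\theta(t)$.

In $Ly$ all involutions are conjugate, so $t$ centralizes an element of class 3A, whose centralizer is $3.McL$. In $Co_3$ the involution $t$ commutes with an element of order $11$, so lies in class 2B. It therefore centralizes an element of class 3C, whose centralizer is $3\times L_2(8){:}3$. Both centralizers are generated by $3$-elements, so $\theta(t)=1$ and $T(G,S)=1$.
\end{example}

Most of the large groups yield to the next lemma.

\begin{lem}\label{lem:torus}
Suppose that $Z=Z(S)$ has order $p$ and lies in a $p$-subgroup $W$. Suppose that the non-identity elements of $Z$ are conjugate under a subgroup $J\leq N_G(W)/C_G(W)$ that is generated by $p$-elements. Then some $h\in N_G(Z)$ acts on $Z$ with order $p-1$ and satisfies $\lambda_Z(h)=1$ for all $V$. Consequently $|T(G,S)|$ divides
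\[ d=|X(N_G(Z))|/(p-1).\]
\end{lem}

\begin{proof}
Choose $h\in O^{p'}(N_G(W))$ that raises a generator of $Z$ to a primitive-root power. Then $\lambda_Z(h)=\lambda_W(h)=1$. The characters of $N_G(Z)$ that are trivial on $h$ form a subgroup of index divisible by $p-1$, and $T(G,S)$ embeds in this subgroup by Lemma \ref{lem:local}(iii).
\end{proof}

\begin{example}
For $G=Th$ and $p=3$ we have $N_G(Z)=[3^9].2S_4$, so $d=1$. The maximal subgroup $3^2.[3^7].2S_4$ provides $W=3^2$ and $J=\SL_2(3)$. Hence $T(G,S)=1$.
\end{example}

Our last lemma deals with central extensions.

\begin{lem}\label{lem:central}
Let $Y$ be a central $p'$-subgroup of $G$. Then $Y$ acts on $V$ through $\theta$, and the kernel of the resulting homomorphism $T(G,S)\to X(Y)$ is $T(G/Y,SY/Y)$. If $z\in Y$, and some $g$ with $p\mid|C_G(g)|$ is conjugate to $gz$, then $z$ acts trivially on every $V\in T(G,S)$.
\end{lem}

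\begin{proof}
As $V$ is indecomposable, $Y$ acts on it by scalars, and these can be read off from $\hat H^0(S,V)$. This proves the first statement. For the second, $\theta(g)=\theta(gz)=\theta(g)\theta(z)$.
\end{proof}

\section{Existence of trivial-source endotrivial modules}\label{sec:exist}

We use the Burry--Carlson--Puig theorem \cite[Theorem 3.12.3]{benson}: if $V$ is an indecomposable $kG$-module, $H\geq N_G(D)$, and $V\res H$ has an indecomposable summand with vertex $D$, then $V$ has vertex $D$ and is the Green correspondent of that summand.

For $x\in S$ of order $p$, let $K_x$ be the image in $E$ of $N\cap O^{p'}(C_G(x))$. Let $K$ be the normal subgroup of $E$ generated by all the $K_x$.

\begin{prop}\label{prop:exist}
The map $V\mapsto\lambda_S$ embeds $T(G,S)$ in $X(E/K)$. It is an isomorphism if
\begin{equation}\label{eq:star}
|S|\geq p^2,\quad\text{and}\quad|S\cap S^g|\leq p\ \text{ for all }g\in G\setminus N.\tag{$*$}
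\end{equation}
\end{prop}

\begin{proof}
The first statement follows from Lemmas \ref{lem:local} and \ref{lem:theta}. Assume \eqref{eq:star}, regard $\mu\in X(E/K)$ as a $kN$-module, and let $V$ be its Green correspondent. Then $V\res N=\mu\oplus U$, where by \eqref{eq:star} the indecomposable summands of $U$ have vertices of order at most $p$. Since $V$ has trivial source, $U\res S$ is a permutation module. To prove that it is free, it is thus enough to prove that $U\res Q$ is free for each $Q\leq S$ of order $p$.

Put $H=N_G(Q)$, $P=S\cap H$ and $N_0=N\cap H$. As $|P|\geq p^2$, the only Sylow $p$-subgroup of $G$ containing $P$ is $S$. So $P$ is a Sylow $p$-subgroup of $H$ and $N_0=N_H(P)$. Let $L=O^{p'}(H)=O^{p'}(C_G(Q))$. Then $H=LN_0$ by the Frattini argument, and $\mu$ is trivial on $L\cap N_0$. Hence $\mu\res{N_0}$ extends to some $\nu\in X(H)$, which is its Green correspondent in $H$.

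Write $V\res H=V_0\oplus V_1$, where $V_0$ is indecomposable and $\mu\res{N_0}$ is a summand of $V_0\res{N_0}$. By the Burry--Carlson--Puig theorem $V_0\cong\nu$, and so $V_1\res{N_0}\cong U\res{N_0}$. As $|H:N_0|$ is prime to $p$, any vertex $D$ of an indecomposable summand of $V_1$ has order at most $p$. The same theorem shows that $D\neq Q$, because $V$ has vertex $S$. Thus $D$ meets the normal subgroup $Q$ of $H$ trivially, and $U\res Q\cong V_1\res Q$ is free by Mackey's formula.
\end{proof}

If \eqref{eq:star} holds or $S$ is abelian, then $C_S(x)$ is a Sylow $p$-subgroup of $C_G(x)$ and its normalizer lies in $N$. So $N\cap O^{p'}(C_G(x))$ is simply a Sylow normalizer in $O^{p'}(C_G(x))$. Moreover, by Sylow's theorem, elements of $S$ of order $p$ that are conjugate in $G$ are conjugate in $N$. We therefore need only one $K_x$ for each $G$-class of subgroups $\langle x\rangle$.

\section{Determination of $T(G,S)$}\label{sec:det}

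We now prove Theorem \ref{thm:main}. Part (iii) is Lemma \ref{lem:local}(iii) with $H=G$ and $Q=O_p(G)$. Parts (i) and (ii) take one subsection each.

\subsection{Simple groups}

Let $G$ be simple. There are $54$ pairs $(G,p)$ with $p$ odd and $S$ non-cyclic: $26$, $18$, $7$, $2$ and $1$ for $p=3$, $5$, $7$, $11$ and $13$ respectively. Seven are treated in Section \ref{sec:one}, twenty-four in Section \ref{sec:torus}, and twenty-three in Section \ref{sec:small}.

\subsubsection{All groups for the prime $2$}

Here $E=1$ unless $G$ is $J_1$, where $E=7{:}3$ and $|Z(S)|=8$, or one of $J_2$, $J_3$, $Suz$ and $HN$, where $E=3$ and $|Z(S)|=2$. In these five groups an element $g\in E$ of order $3$ is real, and it has a non-trivial fixed point on $Z(S)$ since $|Z(S)|\not\equiv1\pmod3$. So $\lambda_S(g)=\theta(g)=1$, and $T(G,S)=1$.

\subsubsection{The groups $Suz$, $Co_1$, $Fi_{22}$, $Ly$, $Co_3$ $(p=3)$ and $Ly$, $B$ $(p=5)$}\label{sec:one}

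For $p=3$ the groups $Suz$, $Co_1$ and $Fi_{22}$ have $|E|=16$, $8$ and $4$. Comparing orders of Sylow normalizers, we see that $N$ lies in $3^5{:}M_{11}$, $3^6{:}2M_{12}$ and $3^{3+3}{:}L_3(3)<O_7(3)$ respectively. For $p=5$ the groups $Ly$ and $B$ have $|E|=16$, and $N$ lies in $5^3.L_3(5)$. All of these subgroups are perfect, so $T(G,S)=1$ by Lemma \ref{lem:local}(iii). The other two cases are Example \ref{ex:ly}.

\subsubsection{The groups in Table \ref{tab:torus}}\label{sec:torus}

\begin{table}[ht]
\centering\small
\begin{tabular}{cllllc}
\hline
$p$&$G$&$N_G(Z)$&Subgroup normalizing $W$&$J$&$d$\\ \hline
$3$&$M_{12}$&$3^{1+2}{:}2^2$&$3^2{:}2S_4$&$\SL_2(3)$&$2$\\
&$M_{24}$&$3.S_6$&as in $M_{12}$&$\SL_2(3)$&$1$\\
&$J_4$&$6.M_{22}{:}2$&as in $M_{12}$&$\SL_2(3)$&$1$\\
&$He$&$3.S_7$&$(3^2\times2^2).2S_4<2^2.L_3(4).S_3$&$\SL_2(3)$&$1$\\
&$\Tits$&$3^{1+2}{:}D_8$&$3^2{:}2S_4<L_3(3)$&$\SL_2(3)$&$2$\\
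&$Ru$&$3.A_6.2^2$&as in $\Tits$&$\SL_2(3)$&$2$\\
&$McL$&$3^{1+4}{:}2S_5$&$3^4{:}A_6<U_4(3)$&$\Omega_4^-(3)$&$1$\\
&$Co_2$&$3^{1+4}{:}2^{1+4}.S_5$&as in $McL$&$\Omega_4^-(3)$&$1$\\
&$HN$&$3^{1+4}{:}4A_5$&$3^4{:}2(A_4\times A_4).4$&$\Omega_4^+(3)$&$1$\\
&$Th$&$[3^9].2S_4$&$3^2.[3^7].2S_4$&$\SL_2(3)$&$1$\\
&$Fi_{23}$&$3^{1+8}.2^{1+6}.3^{1+2}.2S_4$&$3^3.[3^7].(2\times L_3(3))$&$\SL_3(3)$&$1$\\
&$B$&$3^{1+8}.2^{1+6}.U_4(2).2$&as in $Fi_{23}$&$\SL_3(3)$&$1$\\
&$Fi_{24}'$&$3^{1+10}{:}U_5(2){:}2$&$3^7.O_7(3)$&$\Omega_7(3)$&$1$\\
&$M$&$3^{1+12}.2Suz.2$&$3^8.O_8^-(3).2$&$\Omega_8^-(3)$&$1$\\ \hline
$5$&$Ru$&$5^{1+2}{:}(4\wr2)$&$5^2{:}4S_5$&$\SL_2(5)$&$2$\\
&$Th$&$5^{1+2}{:}4S_4$&$5^2{:}\GL_2(5)$&$\SL_2(5)$&$1$\\
&$Co_1$&$5^{1+2}{:}\GL_2(5)$&$5^2{:}2A_5$&$\SL_2(5)$&$1$\\
&$HN$&$5^{1+4}{:}2^{1+4}.5.4$&$5^{2+1+2}.4A_5$&$\SL_2(5)$&$1$\\
&$M$&$5^{1+6}{:}2J_2{:}4$&$5^{3+3}.(2\times L_3(5))$&$\SL_3(5)$&$1$\\ \hline
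$7$&$He$&$7^{1+2}{:}(S_3\times3)$&$7^2{:}\SL_2(7)$&$\SL_2(7)$&$1$\\
&$ON$&$7^{1+2}{:}(D_8\times3)$&$7^2{:}\SL_2(7)<L_3(7)$&$\SL_2(7)$&$2$\\
&$Fi_{24}'$&$7^{1+2}{:}(S_3\times6)$&as in $He$&$\SL_2(7)$&$2$\\
&$M$&$7^{1+4}{:}(3\times2S_7)$&$7^{2+1+2}{:}\GL_2(7)$&$\SL_2(7)$&$1$\\ \hline
$13$&$M$&$13^{1+2}{:}(3\times4S_4)$&$13^2{:}4L_2(13).2$&$\SL_2(13)$&$1$\\ \hline
\end{tabular}
\caption{Data for Lemma \ref{lem:torus}. The entry `as in $H$' refers to the row for the subgroup $H$ of $G$.}
\label{tab:torus}
\end{table}

In each row $Z=Z(S)$ has order $p$, and the subgroup in the fourth column has a normal subgroup $W$ that is the natural module for $J$. Except in $Co_1$ this subgroup contains $S$, so $Z\leq W$. In $Co_1$ its Sylow subgroup $5^{1+2}$ has index $5$ in $S$, so is normal in $S$ and has centre $Z$; again $Z\leq W$.

The group $\SL_n(p)$ is transitive on non-zero vectors. In the orthogonal cases $Z$ is the line fixed by a Sylow $3$-subgroup of $J$, so is singular, and $J$ is transitive on non-zero singular vectors. Thus Lemma \ref{lem:torus} applies, and $T(G,S)=1$ whenever $d=1$. For $Ru$ and $p=3$ we have $|T(G,S)|\leq2$, and equality is proved in Section \ref{sec:ru}.

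Five rows remain: $M_{12}$ and $\Tits$ for $p=3$, $Ru$ for $p=5$, and $ON$ and $Fi_{24}'$ for $p=7$. In each, $S=p^{1+2}$ and $N=N_G(Z)$. The involutions of $E$ generate a normal subgroup of index $(p-1)/2$, which acts on $Z$ as $\pm1$. So $N$ is generated by $S$, these involutions, and the element $h$ of Lemma \ref{lem:torus}. It suffices to prove that $\lambda_S(t)=1$ for each involution $t\in E$.

As $S$ is non-abelian, $t$ centralizes some $x\in S$ of order $p$, and $\lambda_S(t)=\theta(t)$. If $\langle x\rangle$ is not conjugate to $Z$, then $C_G(x)$ is
\[ 3\times A_4\ \ (M_{12}),\qquad 5\times A_5\ \ (Ru),\qquad 7^2\ \ (ON)\qquad\text{or}\qquad 7\times A_7\ \ (Fi_{24}').\]
These groups are generated by $p$-elements, so $\theta(t)=1$. Otherwise $t$ is conjugate to the unique involution $u$ of $C_E(Z)$, which in the five rows is the group $2$, $4$, $Q_8$, $4$ and $6$ respectively. It remains to show that $\theta(u)=1$.

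In $Ru$ this holds because $u$ is a commutator in $Q_8$. In the other four groups, take a four-group $\{1,u,t,tu\}$ in $E$. Both $t$ and $tu$ invert $Z$. None of $3\times A_4$, $7^2$ and $7\times A_7$ has a real element of order $p$, so by the previous paragraph $t$ and $tu$ are conjugate to $u$. Hence $\theta(u)=\theta(t)\theta(tu)=\theta(u)^2=1$. Thus $T(G,S)=1$ in all five rows.

\subsubsection{The groups in Table \ref{tab:small}}\label{sec:small}

\begin{table}[ht]
\centering\small
\begin{tabular}{clllcllc}
\hline
$p$&$G$&$S$&$E$&$|E^{\ab}|$&$C_G(x)$&$K_x$&$X(E/K)$\\ \hline
$3$&$M_{11}$&$3^2$&$SD_{16}$&$4$&$3\times S_3$&$1$&$2\times2$\\
&$M_{22}$&$3^2$&$Q_8$&$4$&$3\times A_4$&$1$&$2\times2$\\
&$M_{23}$&$3^2$&$SD_{16}$&$4$&$3\times A_5$&$2$&$2$\\
&$HS$&$3^2$&$2\times SD_{16}$&$8$&$3\times S_5$&$2$&$2\times2$\\
&$J_2$&$3^{1+2}$&$8$&$8$&$3.A_6$, $3\times A_4$&$4,1$&$2$\\
&$J_3$&$3^2.3^{1+2}$&$8$&$8$&$S$, $3\times A_6$&$1,4$&$2$\\
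&$ON^\dagger$&$3^4$&$2^{1+4}.D_{10}$&$2$&$3^2\times A_6$&$4$&$1$\\ \hline
$5$&$J_2$&$5^2$&$D_{12}$&$4$&$5\times A_5$, $5\times D_{10}$&$2,1$&$2$\\
&$Suz^\dagger$&$5^2$&$4\times S_3$&$8$&$5\times A_6$, $5\times A_5$&$2,2$&$2$\\
&$\Tits$&$5^2$&$4A_4$&$6$&$5\times D_{10}$&$1$&$6$\\
&$He$&$5^2$&$4A_4$&$6$&$5\times A_5$&$2$&$3$\\
&$Fi_{22}$&$5^2$&$4S_4$&$4$&$5\times S_5$&$2$&$2$\\
&$Fi_{23}$&$5^2$&$2\times4S_4$&$8$&$5\times S_7$&$4$&$2$\\
&$Fi_{24}'{}^\dagger$&$5^2$&$A_4.4S_4$&$4$&$5\times A_9$&$A_4.4$&$1$\\
&$HS$&$5^{1+2}$&$8{:}2$&$8$&$S{:}4$, $5\times A_5$, $5^2$&$1,2,1$&$4$\\
&$McL$&$5^{1+2}$&$3{:}8$&$8$&$S{:}6$, $5^2$&$1,1$&$8$\\
&$Co_3$&$5^{1+2}$&$24{:}2$&$8$&$S{:}[12]$, $5\times A_5$&$1,2$&$4$\\
&$Co_2$&$5^{1+2}$&$4S_4$&$4$&$S{:}2A_4$, $5\times S_5$&$1,2$&$2$\\ \hline
$7$&$Co_1{}^\dagger$&$7^2$&$3\times2A_4$&$9$&$7\times A_7$, $7\times L_2(7)$&$3,3$&$1$\\
&$Th$&$7^2$&$3\times2S_4$&$6$&$7\times L_2(7)$&$3$&$2$\\
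&$B^\dagger$&$7^2$&$2^2.(3\times2S_4)$&$12$&$7\times2.L_3(4).2$&$6$&$2$\\ \hline
$11$&$J_4$&$11^{1+2}$&$5\times2S_4$&$10$&$S{:}2A_4$, $11\times D_{22}$&$1,1$&$10$\\
&$M$&$11^2$&$5\times2A_5$&$5$&$11\times M_{12}$&$5$&$1$\\ \hline
\end{tabular}
\caption{Data for Proposition \ref{prop:exist}, with one centralizer for each class of subgroups of order $p$. Rows marked $\dagger$ are discussed individually.}
\label{tab:small}
\end{table}

We first show that \eqref{eq:star} holds in every row but that of $ON$, where only the upper bound is needed. This is clear if $|S|=p^2$. In the seven non-abelian cases we claim that every subgroup of $S$ of order $p^2$ meets $Z(S)$ non-trivially, and that no element of $S\setminus Z(S)$ is conjugate into $Z(S)$.

For $J_3$ this is part of the known structure of $S$ \cite{janko,gls}: we have $Z(S)=3^2$ and $\Omega_1(S)=3^3$, and the elements of order $3$ inside and outside $Z(S)$ lie in classes 3B and 3A respectively. In the other six cases $S=p^{1+2}$, so the first assertion is clear. If $x\in S$ is not conjugate into $Z(S)$, then $C_N(x)$ lies in the normalizer in $C_G(x)$ of its Sylow subgroup $C_S(x)\cong p^2$. This bounds $|x^N|$ from below. Summing over the classes of such $x$ gives
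\[ \tfrac{216}{9},\qquad \tfrac{2000}{50}+\tfrac{2000}{25},\qquad \tfrac{3000}{25},\qquad \tfrac{6000}{50},\qquad \tfrac{12000}{100},\qquad \tfrac{11^3\cdot240}{242}\]
for $J_2$, $HS$, $McL$, $Co_3$, $Co_2$ and $J_4$. Each equals $p^3-p$, so these classes fill $S\setminus Z(S)$, as claimed.

If now $|S\cap S^g|\geq p^2$, the claim gives some $1\neq y\in Z(S)\cap Z(S^g)$, and $S$ and $S^g$ are Sylow subgroups of $C_G(y)$. This centralizer either has a normal Sylow $p$-subgroup or is $3.A_6$, in which distinct Sylow $3$-subgroups meet in the centre. So $S=S^g$, and \eqref{eq:star} holds.

It remains to compute $X(E/K)$. The groups $K_x$ are read off from the centralizers, as explained after Proposition \ref{prop:exist}. Call a non-identity $p'$-automorphism of $S/\Phi(S)\cong p^2$ a \emph{reflection} if it fixes a non-zero vector.

In an unmarked row at most one $K_x$ is non-trivial. Either $E$ is abelian, or $K_x$ acts faithfully as a cyclic group of reflections, on which the determinant is injective. In both cases $K_x$ embeds in $E^{\ab}$, so $|X(E/K)|=|E^{\ab}|/|K_x|$. This determines the group when its order is prime, or when $E^{\ab}$ is cyclic or elementary abelian. That leaves $HS$ and $Co_3$ for $p=5$. Here $E$ acts irreducibly on $S/\Phi(S)$, so the reflection in $K_x$ is a non-central involution. It thus lies outside the cyclic subgroup of index $2$, and $E/K$ is cyclic. The marked rows are as follows.

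\begin{itemize}
\item For $ON$, the square of a generator $g$ of $K_x$ is an involution fixing $x$, whereas the central involution of $2^{1+4}$ inverts $S$. So $g\notin2^{1+4}$, and $g$ generates $E^{\ab}$.

\item For $Suz$ and $Co_1$, both centralizers are generated by $p$-elements, so $K$ is generated by all reflections in $E$. In $Suz$ these are the non-central involutions, which generate $2\times S_3$. In $Co_1$ a Sylow $3$-subgroup of $E$ is a Sylow $3$-subgroup of $\GL_2(7)$, and is generated by two reflections; so $K$ covers $E^{\ab}$.

\item For $Fi_{24}'$, the group $K_x$ contains $C_E(S)=A_4$ and induces a reflection of order $4$, which generates $(4S_4)^{\ab}$.

\item For $B$, the group $N$ lies in a maximal subgroup $H=(U\times F_4(2)){:}2$, where $U=C_E(S)=2^2$. The central involution $t$ of $2.L_3(4)$ lies in $U\cap K_x$. If $t$ were central in $N$ then it would be central in $H=F_4(2)N$, and $H=C_G(t)$ would contain $\langle x\rangle\times2.L_3(4)$. This is false, since the centralizer of $x$ in $F_4(2)$ is $7\times L_2(7)$. Hence $U\leq K$, and modulo $U$ the calculation is that for $Th$.
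\end{itemize}

This proves Theorem \ref{thm:main}(i), apart from the lower bound for $Ru$.

\subsection{Central extensions}

Now suppose that $Z(G)$ is a non-trivial $p'$-group. Bars denote images in $\bar G$.

\subsubsection{Groups with a suitable non-split class}

Let $z\in Z(G)$ have prime order. An element $g$ is conjugate to $gz$ exactly when every irreducible character without $z$ in its kernel vanishes on $g$, so this can be seen from the Atlas. Table \ref{tab:covers} gives a class of $\bar G$ whose preimages have this property, and whose centralizer order is divisible by the primes shown. By Lemma \ref{lem:central}, for these primes $T(G,S)$ is unchanged on passing to $G/\langle z\rangle$.

\begin{table}[ht]
\centering
\begin{tabular}{lcl|lcl|lcl}
\hline
$G$&Class&$p$&$G$&Class&$p$&$G$&Class&$p$\\ \hline
$2.M_{12}$&2A&$3$&$2.Ru$&2B&$5$&$3.McL$&3B&$2$\\
$4.M_{22}$&2A&$3$&$2.Co_1$&2B&$3,5,7$&$3.Suz$&3C&$2,5$\\
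$2.J_2$&2B&$3,5$&$2.Fi_{22}$&2C&$3$&$3.ON$&3A&$2$\\
$2.HS$&2B&$3,5$&$2.B$&2C&$3,5,7$&$3.Fi_{22}$&3C&$2$\\
$2.Suz$&2B&$3,5$&$3.M_{22}$&3A&$2$&$3.Fi_{24}'$&3A&$2,5,7$\\ \hline
\end{tabular}
\caption{Data for Lemma \ref{lem:central}.}
\label{tab:covers}
\end{table}

This reduces $4.M_{22}$ to $2.M_{22}$. It also deals with $6.Suz$ for $p=5$: if the centre acted non-trivially on $V$, then some power of $V$ would be a faithful module for $2.Suz$ or $3.Suz$. The remaining cases are the six below.

\subsubsection{The groups $3.McL$, $i.Fi_{22}$ $(p=5)$ and $2.M_{22}$ $(p=3)$}

Condition \eqref{eq:star} is inherited from $\bar G$, so $T(G,S)\cong X(E/K)$. The group $\bar E$ is $3{:}8$, $4S_4=\SL_2(3){:}4$ or $Q_8$. Each has trivial Schur multiplier. (For the second, use that $\SL_2(3)$ has trivial multiplier and abelianization of order $3$.) Hence $|E^{\ab}|=|Z(G)|\,|\bar E^{\ab}|$.

For $3.McL$ the centralizers $C_G(x)$ have normal Sylow $5$-subgroups. So $K=1$, and $T(G,S)\cong3\times8$.

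For $i.Fi_{22}$ all involutions of $\bar G$ lift to involutions, so $C_G(x)=i\times5\times S_5$. As in the simple group, $K$ has image of order $2$ in $E^{\ab}$, so $|T(G,S)|=2i$. The group $C_N(x)$ contains $Z(G)$ and induces a reflection of order $4$, so it covers $E^{\ab}$. Thus $T(G,S)$ embeds in $X(C_G(x))\cong i\times2$, and the two are isomorphic.

For $2.M_{22}$ involutions again lift to involutions, so $C_G(x)=2\times3\times A_4$ and $K=1$. Therefore $T(G,S)\cong4\times2$ unless $E=2\times Q_8$, which we now exclude. The group $\bar N$ is a Sylow normalizer in the point stabilizer $L_3(4)$. The three classes of elements of order $4$ in $L_3(4)$ are permuted transitively by automorphisms, so $\bar N$ meets them all. Elements in classes 4A and 4B of $M_{22}$ fix points, so $\bar E$ meets both classes.

Let $\chi$ be an irreducible character of $G$ of degree $10$. It takes the values $\pm2$ over 4A and $0$ over 4B. If $E=2\times Q_8$, there are elements $g_1,g_2$ of order $4$ with $g_1^2=g_2^2$, $\chi(g_1)=\pm2$ and $\chi(g_2)=0$. The determinant of $g_j$ is $(-1)^{m_j}$, where
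\[ m_j=\tfrac14\big(10-2\chi(g_j)+\chi(g_j^2)\big)\]
is the multiplicity of the eigenvalue $-1$. As $m_1-m_2=\pm1$, one of the determinants is $-1$. This is impossible, since $G$ is perfect.

\subsubsection{The group $2.Ru$ $(p=3)$}\label{sec:ru}

The group $Ru$ contains $F.2$, where $F=\Tits$. As $F$ has trivial multiplier, it lifts to a subgroup of $G$, which we may take to contain $S$. The non-trivial irreducible characters of $F$ of degree at most $28$ are two of degree $26$, which are interchanged by $F.2$, and two non-real characters of degree $27$. So an irreducible character of $G$ of degree $28$ restricts to $F$ as $1+27$.

Since $|S|=27$, the second constituent has defect zero. A reduction $V$ modulo $3$ of the $28$-dimensional representation therefore satisfies $V\res S\cong k\oplus kS$. It is indecomposable, as $Z(G)$ acts as $-1$ and $X(G)=1$, so $V\in T(G,S)$. The character of degree $27$ is non-real and vanishes on $3$-singular elements, so $V\not\cong V^*$, and $V$ has order greater than $2$.

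On the other hand, Lemma \ref{lem:central} and Section \ref{sec:torus} give $|T(G,S)|=2\,|T(\bar G,\bar S)|\leq4$. Thus $T(G,S)$ is cyclic of order $4$, and $T(\bar G,\bar S)$ has order $2$.

\subsubsection{The group $3.J_3$ $(p=2)$}

Suppose that $Z(G)$ acts non-trivially on some $V\in T(G,S)$. In the subgroup $2^4{:}(3\times A_5)=2^4{:}\GL_2(4)$ of $J_3$, the diagonal matrices form a group $3^2$ that normalizes a Sylow $2$-subgroup $R=2^4{:}2^2$. We identify $R$ with its lift to $G$. For $\omega\in\mathbb F_4$ of order $3$, each of
\[ \diag(\omega,1),\qquad\diag(1,\omega),\qquad\diag(\omega,\omega)\]
has a non-trivial fixed point on $R$. These elements lie in class 3A, because centralizers of 3B elements have odd order. They have real preimages $a_1,a_2,a_3$ of order $3$, and $\lambda_R(a_j)=\theta(a_j)=1$ by Lemma \ref{lem:theta}. As $\lambda_R$ is faithful on $Z(G)$, the group $A=\langle a_1,a_2,a_3\rangle$ has order $9$.

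The $2$-modular Brauer character $\varphi$ of $G$ of degree $9$ takes the value $-3$ on the real class over 3A, and vanishes over 3B \cite{abc}. So $\varphi=-3$ on the six elements $a_j^{\pm1}$, and $|\varphi|\leq3$ on the other two non-identity elements of $A$. This gives
\[ 0\leq\sum_{a\in A}\varphi(a)\leq9-18+6,\]
a contradiction. Hence $T(G,S)\cong T(\bar G,\bar S)$.

\subsubsection{The group $3.ON$ $(p=7)$}

Again suppose that $Z(G)$ acts non-trivially on some $V$. Write $\bar N=S{:}(\bar A\times D)$, with $|\bar A|=3$ and $D\cong D_8$. The group $\bar N$ lies in two non-conjugate subgroups $H_1,H_2\cong L_3(7){:}2$ of $ON$, and is maximal in each. So $H_1\cap H_2=\bar N$. In $H_j$, the group $S\bar A$ lies in a subgroup $W_j{:}\SL_2(7)$ with $W_j\cong7^2$, and some element $s_j$ of this subgroup inverts $\bar A$.

Let $\hat A$ be the preimage of $\bar A$ in $G$, and let $A$ be the kernel of $\lambda_S$ on $\hat A$. Then $A\cap Z(G)=1$. As $\lambda_S$ and $\lambda_{W_j}$ agree on $\hat A$, the group $A$ contains $[\hat A,s_j]$, which maps onto $\bar A$. So $A$ has order $3$, and both $s_1$ and $s_2$ invert it.

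Let $C$ be the image of $C_G(A)$ in $\bar G$. The unique class of elements of order $3$ in $ON$ does not split in $G$ (Table \ref{tab:covers}), so $C$ has index $3$ in $C_{\bar G}(\bar A)=3^2\times A_6$. Hence $C=\bar A\times A_6$, the group $D$ is a Sylow $2$-subgroup of $C$, and $N_C(D)=\bar AD$. After multiplying $s_j$ by an element of $H_j\cap C$, we may assume that it normalizes $D$. Then $s_1s_2^{-1}\in N_C(D)\leq\bar N$, so $s_1\in H_1\cap H_2=\bar N$. But no element of $\bar N$ inverts $\bar A$. This contradiction shows that $T(G,S)\cong T(\bar G,\bar S)$.

\medskip

Parts (i)--(iii) of Theorem \ref{thm:main} are now proved. Whenever they give $T(G,S)\neq1$, either $S$ is $p^2$ or $p^{1+2}$, of rank $2$, or $G=J_3$ and $p=3$, where $\Omega_1(S)=3^3$. This proves the last statement of the theorem.

\begin{thebibliography}{99}

\bibitem{balmer} P. Balmer, \emph{Modular representations of finite groups with trivial restriction to Sylow subgroups}, J. Eur. Math. Soc. \textbf{15} (2013), 2061--2079.

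\bibitem{benson} D. J. Benson, \emph{Representations and cohomology I}, Cambridge University Press, 1991.

\bibitem{cmn} J. F. Carlson, N. Mazza and D. K. Nakano, \emph{Endotrivial modules for finite groups of Lie type}, J. Reine Angew. Math. \textbf{595} (2006), 93--119.

\bibitem{ct04} J. F. Carlson and J. Th\'evenaz, \emph{The classification of endo-trivial modules}, Invent. Math. \textbf{158} (2004), 389--411.

\bibitem{ct15} J. F. Carlson and J. Th\'evenaz, \emph{The torsion group of endotrivial modules}, Algebra Number Theory \textbf{9} (2015), 749--765.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{craven} D. A. Craven, \emph{Trivial-source endotrivial modules for sporadic groups}, arXiv:2006.02740 (2020).

\bibitem{dade} E. C. Dade, \emph{Endo-permutation modules over $p$-groups, I, II}, Ann. of Math. \textbf{107} (1978), 459--494; \textbf{108} (1978), 317--346.

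\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{grodal} J. Grodal, \emph{Endotrivial modules for finite groups via homotopy theory}, J. Amer. Math. Soc. \textbf{36} (2023), 177--250.

\bibitem{janko} Z. Janko, \emph{Some new simple groups of finite order, I}, Symposia Mathematica, Vol. I, Academic Press, 1969, 25--64.

\bibitem{abc} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem{lms} C. Lassueur, G. Malle and E. Schulte, \emph{Simple endotrivial modules for quasi-simple groups}, J. Reine Angew. Math. \textbf{712} (2016), 141--174.

\bibitem{lm} C. Lassueur and N. Mazza, \emph{Endotrivial modules for the sporadic simple groups and their covers}, J. Pure Appl. Algebra \textbf{219} (2015), 4203--4228.

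\bibitem{mazza} N. Mazza, \emph{On the orbit category on nontrivial $p$-subgroups and endotrivial modules}, arXiv:2501.11415 (2025).

\bibitem{wilson} R. A. Wilson, \emph{The McKay conjecture is true for the sporadic simple groups}, J. Algebra \textbf{207} (1998), 294--305.

\bibitem{wilsonmax} R. A. Wilson, \emph{Maximal subgroups of sporadic groups}, arXiv:1701.02095 (2017).

\end{thebibliography}
\end{document}
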